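\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pH}{{}^p\!H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alb}{Alb}

\begin{document}

\title[Prescribing characteristic varieties]
{A converse to the structure theorem for characteristic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

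\begin{abstract}
The theorems of Arapura and Dimca restrict the shape of the first
characteristic variety of a smooth algebraic variety. We prove the converse,
on the identity component of the character group, whenever the components
through the origin are in transverse position. The result holds for
quasi-projective and for projective surfaces, and the dimensions of the
twisted cohomology groups can be prescribed too. In particular we determine
all characteristic varieties having no positive dimensional component through
the origin. The main tool is a Lefschetz type theorem deduced from the
structure of perverse sheaves on semi-abelian varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a smooth connected complex quasi-projective variety. A character
$\eta\in\T(M)=\Hom(H_1(M),\C^*)$ defines a rank one local system $\LL_\eta$,
and we put $d_M(\eta)=\dim H^1(M,\LL_\eta)$. The identity component of $\T(M)$
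is the torus $\T^0(M)=H^1(M,\Z)\otimes\C^*$. We study the part of the first
characteristic variety lying in this torus,
$$\W(M)=\{\eta\in\T^0(M)\mid d_M(\eta)>0\}.$$

For finite complexes the analogous set is essentially an arbitrary subvariety
defined over $\Z$, see \cite{W}, and a similar flexibility holds for
complements of Hurwitz curves \cite{Su}. For algebraic varieties there are
strong restrictions, due to Beauville \cite{Be}, Simpson \cite{Si}, Arapura
\cite{A}, Dimca \cite{D}, Dimca, Papadima and Suciu \cite{DPS1}, and Artal,
Cogolludo and Matei \cite{ACM}. They are among the main tests for deciding
whether a group is the fundamental group of a smooth variety. Our purpose is to
find out whether this list of restrictions is complete.

To state the list, fix a lattice $\Lambda$ of rank $n\ge1$ and a closed subset
$W$ of $\T=\Lambda\otimes\C^*$. A positive dimensional subtorus $L$ is a
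\emph{direction} of $W$ if some irreducible component of $W$ is a coset of $L$.
We write $V_L\subset\Lambda_\Q$ for the rational tangent space of $L$. We say
that $M$ \emph{realizes} $W$ if some isomorphism $H^1(M,\Z)\simeq\Lambda$
carries $\W(M)$ onto $W$. A realizable set has the following properties.

\begin{itemize}
\item[(A)] $W$ contains $1$, is defined over $\Q$, and is a finite union of
torsion translates of subtori.
\item[(B)] Two distinct directions have finite intersection.
\item[(C)] For each direction $L$, the union $K_L$ of $L$ and of the components
of $W$ parallel to $L$ is a subgroup of $\T$.
\item[(D)] There is a semi-abelian variety $A$ with $H^1(A,\Z)=\Lambda$ and,
for each direction $L$, a smooth curve $S_L$ and a homomorphism
$p_L:A\to\Alb(S_L)$, surjective on $H_1(-,\Z)$, such that $p_L^*\T(S_L)=L$.
Moreover $\chi(S_L)<0$ if $L\subset W$, and $\chi(S_L)=0$ otherwise.
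\end{itemize}

Let $L_1,\dots,L_s$ be the positive dimensional components of $W$ through $1$,
and put $V_i=V_{L_i}$. We call $W$ \emph{transverse} if, for each
$I\subset\{1,\dots,s\}$, either the spaces $V_i$, $i\in I$, are linearly
independent, or
\begin{equation}\label{trans}
\dim\sum_{i\in I}V_i\ \ge\ 2+\sum_{i\in I}(\dim V_i-1).
\end{equation}
This follows from (B) when $s\le2$. It holds for subspaces in general position
as soon as $\sum(\dim V_i-1)\le n-2$. It places no condition on the translated
components or on the isolated points.

\begin{thm}\label{main}
A transverse set $W\subset\T$ is realized by a smooth quasi-projective surface
if and only if it satisfies {\rm (A)--(D)}. It is realized by a smooth
projective surface if and only if, in addition, $A$ and the curves $S_L$ can be
chosen projective.
\end{thm}

Condition (D) disappears, or reduces to linear algebra, in two basic cases.

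\begin{cor}\label{cor1}
Let $W$ be transverse, and assume that every direction not contained in $W$ has
dimension one. Then $W$ is realizable if and only if it satisfies
{\rm (A)--(C)} and has no one dimensional component through $1$.
\end{cor}

\begin{cor}\label{cor2}
Let $W$ have no positive dimensional component through $1$. For $k=1,2$, let
$U_k$ be the sum of the spaces $V_L$ over the directions of dimension $k$. Then
$W$ is realizable if and only if
\begin{enumerate}
\item it satisfies {\rm (A)--(C)}, and all its directions have dimension at
most $2$;
\item $U_1\cap U_2=0$;
\item $U_2$ has a polarizable Hodge structure of weight one for which all the
planes $V_L$ are Hodge substructures.
\end{enumerate}
It is realized by a projective surface if and only if, in addition, $U_1=0$ and
$n$ is even.
\end{cor}

Thus the components coming from maps onto $\C^*$, the case singled out in
\cite{D}, satisfy no restriction beyond (A)--(C). Theorem \ref{mult} gives a
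more precise result, in which the function $d_M$ is prescribed.

These results do not settle the whole realization problem. Transversality is not
necessary for realizability, but it cannot be omitted from Theorem \ref{main}.
For general subtori it is sharp up to a factor of two.

\begin{prop}\label{sharp}
Let $n\ge5$. The union of $s$ general two dimensional subtori of $(\C^*)^n$ is
realizable if $1\le s\le n-2$, and is not realizable if $s\ge2n-3$.
\end{prop}

We do not control the torsion of $H_1(M)$, nor the other connected components of
$\T(M)$. Our surfaces are not in general arrangement complements, so the
question whether the characteristic varieties of line arrangements are
combinatorial is left open.

In section 2 we recall the structure theorems and explain why (A)--(D) are
necessary. In section 3 we realize the components through $1$ by a generic fiber
of a map to a semi-abelian variety. The use of such fibers goes back to Dimca,
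Papadima and Suciu \cite{DPS2}, for an elliptic curve, and to Llosa Isenrich
\cite{LI}, for products of elliptic curves. Here their cohomology is computed by
means of the theorems of Gabber and Loeser \cite{GL}, as extended in \cite{K}
and \cite{LMW}. In section 4 we create the translated components with branched
coverings, reversing the analysis of multiple fibers in \cite{Be} and \cite{D}.
In section 5 we add the isolated points by a classical quotient construction,
compare \cite{Be} and \cite{Si}, and finish the proofs.

\section{Pencils and characteristic varieties}

A \emph{pencil} is a surjective morphism $f:M\to S$ onto a smooth curve, with
connected generic fiber $F$. It is surjective on fundamental groups. Any
non-constant morphism from $M$ to a smooth curve is a pencil followed by a
non-constant morphism of curves.

The next statement collects Lemma 4.2, Proposition 4.5, Corollary 4.6 and the
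results of section 5 in \cite{D}. As noted there, they hold in any dimension.

\begin{thm}\label{dimca}
Let $f:M\to S$ be a pencil with $\chi(S)\le0$. Let $L=f^*\T(S)$ and
$\eta\in\T(M)$.

\noindent (i) One has $R^0f_*\C=\C$, and $R^1f_*\LL_\eta$ has no non-zero
section with finite support.

\noindent (ii) If $\eta|F\ne1$, then $R^0f_*\LL_\eta=0$ and $d_M$ vanishes at a
generic point of $\eta L$.

\noindent (iii) The characters trivial on $F$ are those of the orbifold base of
$f$. For such a character $\eta$, let $w(\eta)$ be the number of orbifold points
at which its local monodromy is non-trivial. Then $w(\eta)=0$ if and only if
$\eta\in L$. On $\eta L$ one has $d_M\ge w(\eta)-\chi(S)$, with equality at a
generic point. The coset $\eta L$ is an irreducible component of $\{d_M>0\}$
whenever $w(\eta)-\chi(S)>0$.
\end{thm}

\begin{cor}\label{nec}
The set $\W(M)$ satisfies {\rm (A)--(D)} whenever $b_1(M)>0$. If $M$ is
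projective, then $A$ and the curves $S_L$ can be chosen projective.
\end{cor}

\begin{proof}
The jump loci are defined over $\Q$. Their components are torsion translates of
subtori, and each direction has the form $f^*\T(S)$ for a pencil $f:M\to S$, see
\cite{A}, \cite{ACM}. Property (B) is Theorem 4.2 in \cite{DPS1}. By Theorem
\ref{dimca}, $K_L$ is the group of characters in $\T^0(M)$ which are trivial on
$F$, and $L\subset\W(M)$ exactly when $\chi(S)<0$. This gives (C). It also gives
(D), with $A=\Alb(M)$ and $p_L$ induced by $f$.
\end{proof}

\section{Components through the origin and perverse sheaves}

Let $A$ be a semi-abelian variety with $H^1(A,\Z)=\Lambda$. Let $S_1,\dots,S_s$
be smooth curves with $\chi(S_i)<0$, and let $\alpha_i:S_i\to G_i$ be their
Albanese maps. These induce isomorphisms on $H_1(-,\Z)$. Let $p_i:A\to G_i$ be
homomorphisms, surjective on $H_1(-,\Z)$. Put $L_i=p_i^*\T(G_i)$, and assume
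that the spaces $V_i=V_{L_i}$ are transverse. Set
$$P=A\times S_1\times\dots\times S_s,\qquad G=G_1\times\dots\times G_s,$$
and define
$$\pi:P\to G,\qquad \pi(x,c_1,\dots,c_s)=\big(\alpha_i(c_i)-p_i(x)\big)_i.$$
Let $M_0$ be the fiber of $\pi$ over a point of a dense Zariski open set over
which $\pi$ is smooth and topologically locally trivial.

\begin{thm}\label{lef}
The variety $M_0$ is non-empty and connected, and the projection $M_0\to A$
induces an isomorphism $\Lambda\simeq H^1(M_0,\Z)$. For $1\ne\eta\in\T$ one has
$$d_{M_0}(\eta)=-\sum_{i:\ \eta\in L_i}\chi(S_i).$$
\end{thm}

Write $E=H^1(G,\C)=\bigoplus E_i$, with $E_i=H^1(S_i,\C)$, and let
$\sigma=\sum p_i^*:E\to\Lambda_\C$. For a subset $I$ put
$E_I=\bigoplus_{i\in I}E_i$. Transversality means that
\begin{equation}\label{rel}
E_I\cap\ker\sigma\ne0\quad\Longrightarrow\quad
\dim(E_I\cap\ker\sigma)\le|I|-2.
\end{equation}

We need two facts on complex perverse sheaves on a semi-abelian variety $G$. See
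\cite{GL} for tori, and \cite{K}, \cite{LMW} for the general case.

\begin{itemize}
\item[(P1)] If $\B$ is perverse and $\psi\in\T(G)$ is generic, then
$H^k_c(G,\B\otimes\LL_\psi)=0$ for $k\ne0$. The group in degree zero then has
dimension $\chi(G,\B)$.
\item[(P2)] Any simple perverse sheaf has the form
$\LL_{\psi_0}\otimes q^*\A'[c]$. Here $q:G\to G'$ is the quotient by a connected
subgroup of dimension $c\ge0$, and $\A'$ is perverse on $G'$ with
$\chi(G',\A')>0$.
\end{itemize}

The following is the key step.

\begin{lem}\label{lisse}
For any rank one local system $\LL$ on $P$, the sheaves $R^0\pi_*\LL$ and
$R^1\pi_*\LL$ are local systems on the whole of $G$.
\end{lem}

\begin{proof}
Put $N=\dim P$, $g=\dim G$ and $\K=R\pi_!\LL^{-1}$. Call a perverse sheaf
\emph{lisse} if it is a local system shifted by $g$. We claim that
\begin{equation}\label{claim}
\pH^j(\K)\ \text{ is lisse for }\ j\ge2N-g-1.
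\end{equation}

Suppose not, and let $j\ge 2N-g-1$ be the largest index for which $\pH^j(\K)$ is
not lisse. A composition series gives a subobject $\B_0\subset\pH^j(\K)$ with
lisse quotient, and a surjection from $\B_0$ onto a simple perverse sheaf $\A$
which is not lisse. Write $\A=\LL_{\psi_0}\otimes q^*\A'[c]$ as in (P2). Then
$g'=\dim G'=g-c$ is positive.

Let $\psi$ be a generic point of the coset $\psi_0^{-1}q^*\T(G')$, and write
$\Phi^k(\B)=H^k_c(G,\B\otimes\LL_\psi)$. For the finitely many perverse sheaves
involved, the following hold.
\begin{enumerate}
\item $\Phi^k(\B)=0$ for $k>c$. Indeed, $Rq_!$ takes a perverse sheaf to a
complex in perverse degrees at most $c$, and (P1) applies on $G'$.
\item $\Phi^k(\B)=0$ for all $k$ if $\B$ is lisse. Indeed, a local system on $G$
is an iterated extension of local systems of rank one. The non-trivial ones have
no cohomology, and $\psi$ varies in an infinite set.
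\item $\Phi^c(\A)\ne0$. Indeed, the sheaves $R^kq_!\C$ are constant and the top
one is $R^{2c}q_!\C=\C$. So $\dim\Phi^c(\A)=\chi(G',\A')$ by (P1).
\end{enumerate}
Hence $\Phi^c(\pH^j(\K))=\Phi^c(\B_0)$ surjects onto $\Phi^c(\A)\ne0$. In the
spectral sequence
$$E_2^{a,b}=\Phi^a(\pH^b(\K))\ \Longrightarrow\
H_c^{a+b}(P,\LL^{-1}\otimes\pi^*\LL_\psi)$$
the terms with $a>c$ or $b>j$ vanish, so $E_2^{c,j}$ survives. Therefore
\begin{equation}\label{nonzero}
H_c^k(P,\LL^{-1}\otimes\pi^*\LL_\psi)\ne0\quad\text{for } k=c+j\ge2N-g'-1.
\end{equation}

We now compute this group by the K\"unneth formula. Let
$U=q^*H^1(G',\C)\subset E$, so that $\dim U\ge g'$. If $\sigma(U)\ne0$, then the
local system in \eqref{nonzero} is non-trivial on the factor $A$, and all its
cohomology vanishes. So $U\subset\ker\sigma$. Let $I$ be the smallest set with
$U\subset E_I$. By \eqref{rel}, $|I|\ge g'+2$. For $i\in I$ the local system is
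non-trivial on the factor $S_i$, hence has no $H^2_c$ on that factor. Thus its
compactly supported cohomology on $P$ vanishes in degrees larger than $2N-|I|$.
This contradicts \eqref{nonzero} and proves \eqref{claim}.

By Verdier duality, $\pH^b(R\pi_*\LL)$ is lisse for $b\le g+1$. The perverse
truncation of $R\pi_*\LL$ in degrees at least $g+2$ has ordinary cohomology only
in degrees at least $2$. Hence $R^0\pi_*\LL$ and $R^1\pi_*\LL$ are cohomology
sheaves of the perverse truncation in degrees at most $g+1$. All these are local
systems.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lef}]
For $\eta\in\T=\T(A)$ and $\psi=(\psi_i)\in\T(G)$, put
$\LL_{\eta,\psi}=\LL_\eta\otimes\pi^*\LL_\psi$. Its character is $\psi_i$ on
$S_i$, and $\eta\prod p_i^*\psi_i^{-1}$ on $A$. The K\"unneth formula gives the
following.
\begin{itemize}
\item[(a)] $H^0(P,\LL_{\eta,\psi})\ne0$ only for $(\eta,\psi)=(1,1)$.
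\item[(b)] Let $(\eta,\psi)\ne(1,1)$. Then $H^1(P,\LL_{\eta,\psi})\ne0$ if and
only if exactly one $\psi_i$ is non-trivial and $\eta=p_i^*\psi_i$. In this case
$\eta\ne1$, and the group is $H^1(S_i,\LL_{\psi_i})$, of dimension $-\chi(S_i)$.
\end{itemize}
Since $\pi_1(G)$ is abelian, a local system $\HH$ on $G$ is the direct sum of
its generalized eigenspaces. The one belonging to $\psi^{-1}$ is non-zero
exactly when $H^0(G,\HH\otimes\LL_\psi)\ne0$.

The local system $R^0\pi_*\C$ has stalk $H^0(M_0,\C)$ and finite monodromy. By
(a) it is constant of rank one, so $M_0$ is non-empty and connected. For
$\eta\ne1$, (a) gives $R^0\pi_*\LL_\eta=0$. Thus $\eta|M_0\ne1$, and
$H_1(M_0)\to H_1(A)$ is surjective.

It remains to find the rank of $\HH_\eta=R^1\pi_*\LL_\eta$. We use the Leray
spectral sequence of $\pi$ with coefficients in $\LL_{\eta,\psi}$, which is a
module over $H^*(G,\C)$. Put $B=H^0(G,\HH_\eta\otimes\LL_\psi)$, and regard it
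as a constant subsheaf of $\HH_\eta\otimes\LL_\psi$. The space of sections of
the quotient is the kernel of
\begin{equation}\label{mu}
\mu:E\otimes B\to H^1(G,\HH_\eta\otimes\LL_\psi)=E_2^{1,1}.
\end{equation}
So if $\mu$ is injective, then $B$ is the entire generalized eigenspace.

\medskip
\noindent Case 1 ($\eta\ne1$). The row $E_2^{*,0}$ vanishes. Hence
$B=H^1(P,\LL_{\eta,\psi})$ and $E_2^{1,1}\subset H^2(P,\LL_{\eta,\psi})$, and
$\mu$ is the cup product, up to sign. By (b), there is one non-zero space
$B=H^1(S_i,\LL_{\psi_i})$ for each $i$ with $\eta\in L_i$. In the K\"unneth
decomposition of $H^1(P,\C)$ we have $\pi^*a=a-\sigma a$. The map
$a\mapsto(\sigma a,(a_k)_{k\ne i})$ is injective on $E$, because $\sigma$ is
injective on $E_i$. So $\mu$ is injective by the K\"unneth formula. This gives
the stated value of $d_{M_0}(\eta)$.

\medskip
\noindent Case 2 ($\eta=1$). For $\psi\ne1$ the row $E_2^{*,0}$ vanishes again,
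and $B=0$ by (b). Let $\psi=1$. We claim that a relation
\begin{equation}\label{cup}
\sum_k\pi^*a_k\cup b_k=\pi^*\omega,\qquad
a_k\in E,\quad b_k\in\Lambda_\C,\quad \omega\in\textstyle\bigwedge^2E,
\end{equation}
forces $\omega=0$ and $\sum a_k\otimes b_k=0$.

Restricting to $\prod S_i$ shows that $\omega=\sum\omega_i$ with
$\omega_i\in\bigwedge^2E_i$. Let $\tilde\omega\in E\otimes E$ be the skew tensor
obtained from $\omega$ by replacing $a\wedge a'$ with $a\otimes a'-a'\otimes a$.
The component of \eqref{cup} in $E\otimes\Lambda_\C$ reads
$$\sum a_k\otimes b_k=-(1\otimes\sigma)\tilde\omega.$$
The component in $H^2(A,\C)$ then reads $2\sigma(\omega)=\sigma(\omega)$, so
$\sigma(\omega)=0$. Suppose that $I=\{i\mid\omega_i\ne0\}$ is non-empty. Then
$\tilde\omega$ has rank at least $2|I|$. Hence $\sigma(\omega)$ has rank at
least $2|I|-2\dim(E_I\cap\ker\sigma)$, which is positive by \eqref{rel}. This
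contradiction proves the claim.

In particular $\pi^*$ is injective on $H^2(G,\C)$, and therefore
$$B=H^1(P,\C)/\pi^*E=\Lambda_\C.$$
An element of the kernel of $\mu$ gives a relation \eqref{cup}, so $\mu$ is
injective. Thus $b_1(M_0)=n$. Together with the surjectivity on $H_1$, this
gives $\Lambda\simeq H^1(M_0,\Z)$.
\end{proof}

\section{Translated components and branched coverings}

Let $R$ be a finite abelian group and $S$ a smooth curve. By a \emph{weight} on
$R$, relative to $S$, we mean a function
$$w(\rho)=|\{j\mid\epsilon_j(\rho)\ne1\}|,$$
where $\epsilon_1,\dots,\epsilon_k:R\to\C^*$ are homomorphisms with trivial
common kernel. When $S$ is compact we also require $\prod\epsilon_j=1$. Weights
exist on any $R$. The function $w$ in Theorem \ref{dimca} (iii) is a weight on
$K_L/L$, the $\epsilon_j$ being the local monodromies. The next result produces
every weight, and puts the new components at prescribed places in $\T^0(M)$.

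\begin{prop}\label{cover}
Let $f:M\to S$ be a pencil with $\chi(S)\le0$. Assume that the only characters
in $\T^0(M)$ which are trivial on $F$ are those in $L=f^*\T(S)$. Let
$R\subset\T^0(M)$ be a finite subgroup with $R\cap L=1$, and let $w$ be a weight
on $R$. Then there is a smooth connected variety $M'$ and a finite morphism
$p:M'\to M$, inducing an isomorphism on $H^1(-,\Z)$, such that on $\T^0(M)$
$$d_{M'}=d_M+\sum_{1\ne\rho\in R}\big(w(\rho)-\chi(S)\big)\,\mathbf 1_{\rho L}.$$
\end{prop}

\begin{proof}
Choose distinct points $c_1,\dots,c_k$ in a Zariski open subset of $S$ over
which $f$ is smooth and topologically locally trivial. Put
$S^\circ=S\setminus\{c_1,\dots,c_k\}$. The small loops around the $c_j$ span a
direct summand of $H_1(S^\circ)$. They are independent if $S$ is not compact,
and otherwise their only relation is that their sum is zero. So there is a
homomorphism $\rho\mapsto\psi_\rho$ from $R$ to $\T(S^\circ)$ such that
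$\psi_\rho$ has monodromy $\epsilon_j(\rho)$ at $c_j$.

On $f^{-1}(S^\circ)$ consider the characters
$$\theta_\rho=\rho^{-1}\cdot f^*\psi_\rho.$$
The monodromy of $\theta_\rho$ around $f^{-1}(c_j)$ is $\epsilon_j(\rho)$. Hence
these characters form a group isomorphic to $R$, and define a connected abelian
covering. Let $p:M'\to M$ be the normalization of $M$ in this covering. The
branch divisor is smooth, so $M'$ is smooth.

Let $S_\rho$ be obtained from $S$ by deleting the $w(\rho)$ points $c_j$ with
$\epsilon_j(\rho)\ne1$, and put $M_\rho=f^{-1}(S_\rho)$. The sheaf $p_*\C$ is
the sum of the extensions by zero of the local systems $\LL_{\theta_\rho}$ on
$M_\rho$. These agree with the full derived direct images, since the monodromy
around each deleted fiber is non-trivial. Thus, for $\eta\in\T^0(M)$,
\begin{equation}\label{dec}
H^m(M',p^*\LL_\eta)=H^m(M,\LL_\eta)\oplus\bigoplus_{\rho\ne1}
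H^m(M_\rho,\LL_{\eta\rho^{-1}}\otimes f^*\LL_{\psi_\rho}).
\end{equation}

Fix $\rho\ne1$ and a point $c_j\notin S_\rho$. The sheaf
$R^1f_*\LL_{\eta\rho^{-1}}$ is locally constant near $c_j$, while $\psi_\rho$
has non-trivial monodromy there. So a section of
$R^1f_*\LL_{\eta\rho^{-1}}\otimes\LL_{\psi_\rho}$ on $S_\rho$ vanishes near
$c_j$. It then has finite support, and is zero by Theorem \ref{dimca} (i). By
the Leray spectral sequence, the summand of index $\rho$ in \eqref{dec}, for
$m=1$, equals
$$H^1(S_\rho,R^0f_*\LL_{\eta\rho^{-1}}\otimes\LL_{\psi_\rho}).$$
If $\eta\notin\rho L$, then $\eta\rho^{-1}$ is non-trivial on $F$ and the
coefficient sheaf is zero. If $\eta\in\rho L$, it is a non-trivial rank one
local system on the open curve $S_\rho$. The dimension is then
$-\chi(S_\rho)=w(\rho)-\chi(S)$. This proves the formula.

Taking $\eta=1$ gives $b_1(M')=b_1(M)$. Taking $m=0$ in \eqref{dec} shows that
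$p^*$ is injective on $\T^0(M)$. Hence $p^*$ is an isomorphism on $H^1(-,\Z)$.
\end{proof}

\section{Isolated points and the realization theorem}

\begin{lem}\label{points}
Let $\rho\in\T^0(M)$ have finite order $m>1$, let $O$ be its Galois orbit, and
let $k\in\{1,2\}$. There is a smooth connected quasi-projective variety $M'$ and
a morphism $M'\to M$, inducing an isomorphism on $H^1(-,\Z)$, such that
$d_{M'}=d_M+k\,\mathbf 1_O$ on $\T^0(M)$. If $k=2$ and $M$ is projective, then
$M'$ is projective.
\end{lem}

\begin{proof}
Let $\tilde M\to M$ be the unramified $\mu_m$-covering defined by $\rho$. Let
$C$ be $\C^*$ if $k=1$, and an elliptic curve if $k=2$. The group $\mu_m$ acts
on $D=C\otimes_\Z\Z[\zeta_m]$, and $H^1(D,\C)$ is the sum of the faithful
characters of $\mu_m$, each taken $k$ times. Put
$M'=(\tilde M\times D)/\mu_m$. This is a bundle over $M$ with connected fiber,
and
$$H^1(M',\LL_\eta)=H^1(M,\LL_\eta)\oplus
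\big(H^0(\tilde M,\LL_\eta)\otimes H^1(D,\C)\big)^{\mu_m}.$$
The last summand has dimension $k$ if $\eta$ generates $\langle\rho\rangle$,
that is, if $\eta\in O$. Otherwise it is zero.
\end{proof}

We can now state the precise form of the main result.

\begin{thm}\label{mult}
Let $W$ be transverse and satisfy {\rm (A)--(D)}. For each direction $L$ choose
a weight $w_L$ on $K_L/L$, relative to $S_L$. Let $e:\T\to\Z_{\ge0}$ be a Galois
invariant function supported on finitely many torsion points different from $1$.
Then there is a smooth quasi-projective surface $M$ with
$H^1(M,\Z)\simeq\Lambda$ and
\begin{equation}\label{formula}
d_M(\eta)=e(\eta)+\sum_{L:\ \eta\in K_L}\big(w_L(\eta)-\chi(S_L)\big)
\qquad\text{for all } 1\ne\eta\in\T.
\end{equation}
If $A$ and the curves $S_L$ are projective and $e$ takes even values, then $M$
can be chosen projective.
\end{thm}

\begin{proof}
Apply Theorem \ref{lef} to the directions contained in $W$. The variety $M_0$
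accounts for the terms of \eqref{formula} with $\eta\in L$. For every direction
$L$ we have a morphism $M_0\to S_L$ which pulls $\T(S_L)$ back to $L$. It is a
projection if $L\subset W$. Otherwise $S_L\simeq\Alb(S_L)$, and it is given by
$p_L$.

We add the other cosets one direction at a time. Let $M\to M_0$ be the variety
obtained so far, and let $L$ be a direction not yet treated. Then
$\W(M)\subset W$ and, by (B), $\W(M)$ contains no coset $\eta L\ne L$. Factor
the morphism $M\to S_L$ through a pencil $f:M\to S$. Then
$L\subset L':=f^*\T(S)$, and $\chi(S)\le\chi(S_L)\le0$ by the Riemann--Hurwitz
formula.

If $\chi(S)<0$, then $L'\subset\W(M)\subset W$, and (B) gives $L'=L$. The
generic value of $d_M$ on $L$ is $-\chi(S)$ by Theorem \ref{dimca}, and it is
$-\chi(S_L)$ by construction. If $\chi(S)=0$, then $S\to S_L$ is an isogeny up
to translation, and again $L'=L$. In both cases $S$ and $S_L$ have the same
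Euler characteristic and the same first Betti number. In particular one is
compact if and only if the other is.

By Theorem \ref{dimca} (iii), a character $\eta\in\T\setminus L$ trivial on $F$
would give $\eta L\subset\W(M)$, which is excluded. Since $L$ is divisible,
$K_L=L\times R$ for a finite group $R$. So Proposition \ref{cover} applies to
$R$ and $w_L$. It adds exactly the terms of \eqref{formula} with
$\eta\in K_L\setminus L$.

When all directions have been treated, we add $e$ by repeated use of Lemma
\ref{points}. Finally we multiply by $\PP^2$ and take a generic linear section
of dimension two. By the Lefschetz--Zariski theorem \cite{GM}, this does not
change the fundamental group, which determines $d_M$. Under the last hypothesis
of the theorem, every variety in this construction is projective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The conditions are necessary by Corollary \ref{nec}. Conversely, apply Theorem
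\ref{mult} with any weights, and with $e$ equal to $2$ on the isolated points of
$W$ other than $1$ and to $0$ elsewhere. The number $w_L(\eta)-\chi(S_L)$ is
positive, unless $\eta\in L$ and $L\not\subset W$. Hence $\W(M)=W$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
A curve with $\chi<0$ has $b_1\ge2$, so the conditions are necessary. For the
converse, let $A$ be the torus with character lattice $\Lambda$. Let $p_L$ be
its projection onto the torus with character lattice $\Lambda\cap V_L$. This
quotient is isomorphic to the Albanese variety of $\PP^1$ minus $\dim L+1$
points. So (D) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Here $W$ is transverse, and the curves in (D) are copies of $\C^*$ or elliptic
curves. If (D) holds, then each $V_L$ is a mixed Hodge substructure of
$H^1(A,\Q)$. It is either a line of weight two or a plane of weight one. This
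gives (1)--(3), and also the last assertion when $A$ is projective.

Conversely, choose a complement $U'\supset U_1$ of $U_2$ in $\Lambda_\Q$. Then
$U_2\oplus U'$ is the rational $H^1$ of the product of an abelian variety and a
torus. If $U_1=0$ and $n$ is even, we may use a second abelian variety in place
of the torus. After an isogeny we obtain $A$ with $H^1(A,\Z)=\Lambda$. Each
$V_L$ comes from a one dimensional quotient of $A$ by a connected subgroup, and
we take this quotient as $S_L$. So (D) holds.
\end{proof}

\begin{ex}
For $n\le3$ these corollaries give a complete answer. By (B), at most one
direction has dimension at least two, so transversality is automatic. A set
satisfying (A)--(C) is realizable if and only if the following three conditions
hold: no component through $1$ has dimension one; every direction not contained
in $W$ has dimension at most two; and if one of these has dimension two, then
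$W$ has at most one other direction.

In particular, for $n=2$ any finite set of one dimensional subtori occurs as the
set of directions, with arbitrary non-trivial cyclic groups $K_L/L$. So the
number of pencils onto $\C^*$ with a multiple fiber is not bounded in terms of
$b_1$.
\end{ex}

\begin{proof}[Proof of Proposition \ref{sharp}]
The word general means that $(V_1,\dots,V_s)$ lies in a suitable dense Zariski
open subset of a product of Grassmannians. For $s\le n-2$ general planes are
transverse, and Corollary \ref{cor1} applies.

Let $s\ge2n-3$, so that $s\ge n+2$. General planes have the following two
properties over $\C$.

First, an endomorphism of $\Lambda_\C$ preserving all of them is a scalar. By
semicontinuity it is enough to check this in one case. Take the planes
$\langle e_i,e_{i+1}\rangle$ for $i\in\Z/n\Z$, together with
$\langle u,e_1\rangle$ and $\langle u,e_2\rangle$, where $u=\sum e_i$. Then all
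the $e_i$ and $u$ must be eigenvectors.

Second, no subspace of codimension two meets all of them non-trivially. Indeed,
such subspaces form a Grassmannian of dimension $2n-4<s$. Each plane imposes a
divisorial condition, and Kleiman's transversality theorem applies.

Suppose that $M$ realizes the union. Then $V_i=f_i^*H^1(S_i,\Q)$ for pencils
$f_i$, so each $V_i$ is a mixed Hodge substructure. The projectors of Deligne's
splitting preserve all the complexified planes. By the first property,
$H^1(M,\C)$ has a single Hodge type, which must be $(1,1)$. Hence $H^1(M,\C)$ is
identified with the space of logarithmic $1$-forms.

The map $(f_1,f_2)$ is dominant. Otherwise $V_2$ would vanish on the generic
fiber of $f_1$, and Theorem \ref{dimca} (i) would give $V_2\subset V_1$.
Restricting forms to a general tangent plane at a general point of $M$, we get a
surjection $\Lambda_\C\to\C^2$. It has rank at most one on each $V_i\otimes\C$,
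since these forms come from a curve. Its kernel contradicts the second property.
\end{proof}

\begin{thebibliography}{DPS2}

\bibitem[A]{A} D. Arapura, Geometry of cohomology support loci for local
systems I, J. Algebraic Geom. 6 (1997), 563--597.

\bibitem[ACM]{ACM} E. Artal Bartolo, J. I. Cogolludo-Agust\'in, D. Matei,
Characteristic varieties of quasi-projective manifolds and orbifolds, Geom.
Topol. 17 (2013), 273--309.

\bibitem[Be]{Be} A. Beauville, Annulation du $H^1$ pour les fibr\'es en droites
plats, Lecture Notes in Math. 1507, Springer, 1992, 1--15.

\bibitem[D]{D} A. Dimca, Characteristic varieties and constructible sheaves,
Rend. Lincei Mat. Appl. 18 (2007), 365--389.

\bibitem[DPS1]{DPS1} A. Dimca, S. Papadima, A. Suciu, Alexander polynomials:
essential variables and multiplicities, Int. Math. Res. Not. (2008), Art. ID
rnm119.

\bibitem[DPS2]{DPS2} A. Dimca, S. Papadima, A. Suciu, Non-finiteness properties
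of fundamental groups of smooth projective varieties, J. Reine Angew. Math. 629
(2009), 89--105.

\bibitem[GL]{GL} O. Gabber, F. Loeser, Faisceaux pervers $\ell$-adiques sur un
tore, Duke Math. J. 83 (1996), 501--606.

\bibitem[GM]{GM} M. Goresky, R. MacPherson, Stratified Morse Theory, Springer,
1988.

\bibitem[K]{K} T. Kr\"amer, Perverse sheaves on semiabelian varieties, Rend.
Semin. Mat. Univ. Padova 132 (2014), 83--102.

\bibitem[LMW]{LMW} Y. Liu, L. Maxim, B. Wang, Perverse sheaves on semi-abelian
varieties, Selecta Math. 27 (2021), Paper No. 30.

\bibitem[LI]{LI} C. Llosa Isenrich, K\"ahler groups from maps onto higher
dimensional tori, preprint, 2017.

\bibitem[Si]{Si} C. Simpson, Subspaces of moduli spaces of rank one local
systems, Ann. Sci. \'Ecole Norm. Sup. 26 (1993), 361--401.

\bibitem[Su]{Su} A. Suciu, Twisted pencils of quartics, braid monodromy
factorizations, and non-Hopfian Hurwitz curves, arXiv:2611.11092.

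\bibitem[W]{W} B. Wang, Examples of topological spaces with arbitrary cohomology
jump loci, preprint, 2013.

\end{thebibliography}

\end{document}
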